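\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\allowdisplaybreaks
\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\mse}{\mathrm{MSE}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\dnorm}{\mathcal{N}}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{The Limits of Safe Merging of\\ Observational and Experimental Datasets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We ask how much an observational database (ODB) with arbitrary confounding can improve the estimate of one average treatment effect from a randomized controlled trial (RCT). Existing theory treats the RCT estimate as a normal variable with fixed variance, and concludes that every gain must be paid for in worst-case mean squared error (MSE). Averaging over the randomization changes this conclusion. For Gaussian linear trials with a well-conditioned design of large effective dimension, we determine the whole trade-off between worst-case MSE and MSE when the ODB is accurate. It is the scalar frontier of Hodges, Lehmann and Bickel, computed from the inverse of the expected information instead of the expected inverse information. With $K$ strata and $n$ subjects, the largest fraction of the MSE that can be removed at no cost in the worst case is of order $\sqrt{K/n}$, up to a logarithmic factor. Unbiased methods remove at most order $K/n$. With $200$ subjects in $20$ equal strata, a closed-form estimator is never worse than the post-stratified RCT estimate, and is at least $32\%$ better when the ODB is accurate. We also characterize the designs that allow any safe gain, and prove a randomization-based version for bounded outcomes.
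\end{abstract}

\section{Introduction}

Observational databases are large but may be confounded. Randomized trials are free of confounding but are usually small. An analyst with both would like an estimate that is much better than the RCT's when the ODB is accurate, and no worse when it is not. We call an estimator \emph{safe} if its MSE never exceeds that of the RCT-only estimate, whatever the bias of the ODB.

\cite{rbbo} stratify both datasets by the propensity score in the ODB, and then either pool them or take a data-driven convex combination within each stratum. They assume that there is no unmeasured confounding, and name the removal of that assumption as the next step. For a vector of several stratum effects under total squared error, safe estimators are available by Stein shrinkage \citep{gs,rbob}. For a single average effect, which is the original estimand, the accepted answer is negative. The RCT estimate is modeled as a scalar normal variable, which is admissible, so gains at small bias force losses at larger bias \citep{oberst}. \cite{czy} give the minimax rates, and \cite{aks} compute optimal compromises, building on \cite{hl} and \cite{bickel83,bickel84}. Other methods keep the estimate unbiased by using ODB predictions for covariate adjustment \citep{gb,jy}.

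The scalar model ignores the fact that the information in a trial is random. Let $V_0$ be the variance of the RCT-only estimate, which is an expected inverse information. Let $V_*$ be the corresponding inverse expected information, and write $V_0=(1+\eps)V_*$. Thus $\eps$ is the cost of chance imbalance. Let $G(s)$ be the largest reduction in risk at one point for an estimator of a unit-variance normal mean whose risk never exceeds $1+s$. Our main theorem states that, among \emph{all} estimators whose MSE never exceeds $(1+s)V_*$, the least possible MSE when the ODB is accurate is
\begin{equation}\label{eq:headline}
V_*\{1-(1+o(1))\,G(s)\},
\end{equation}
as the effective dimension of the design grows. The error bound is nonasymptotic and is uniform as $\eps\to0$. Safe estimators correspond to $s=\eps$. Because $G(\eps)$ is at least of order $\sqrt\eps$, a small imbalance permits a large safe gain. With many strata of ten subjects each, the MSE can be more than halved.

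Two ideas that we use are due to others. The first is the ancillarity paradox of \cite{brown}: when the regressors are random, shrinking the nuisance coefficients can uniformly improve the estimate of one coefficient. \cite{spiess} obtains an unbiased improvement of this kind for a treatment effect. So the inadmissibility of least squares under a random design is known. The second is the limited translation rule of \cite{em}, which moves an estimate a bounded distance toward an outside guess. We use the variance saved by the first device to pay for the worst-case bias of the second. To our knowledge the frontier~\eqref{eq:headline}, its attainment by exactly safe estimators, and the resulting square-root gains are new.

The paper is organized as follows. Section~\ref{sec:notation} gives the model and a closed-form estimator. Section~\ref{sec:results} states the main theorem, characterizes the designs that allow a safe gain, and proves that the closed-form estimator is safe. It then removes the assumption of normality. Section~\ref{sec:numbers} evaluates the gains for some stratified designs, and Section~\ref{sec:conclusions} has conclusions and limitations. The Appendix contains the two longer proofs.

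\section{Notation, assumptions and estimators}\label{sec:notation}

\subsection{Model}

We work conditionally on the covariates. The estimand is $\tau=c^\tran\theta$ for a known $c\ne0$ and an unknown $\theta\in\real^{p+1}$.

\begin{assumption}[RCT sampling]\label{as:rct}
The treatment assignment $W$ has a known distribution on a finite set. The RCT data reduce by sufficiency to $(W,\hat\theta)$, where $\hat\theta\mid W\sim\dnorm(\theta,J_W^{-1})$ for known positive definite matrices $J_W$.
\end{assumption}

This covers every Gaussian linear model with known error variances. The RCT-only estimate is $\hat\tau_r=c^\tran\hat\theta$.

\begin{assumption}[ODB sampling]\label{as:odb}
The ODB is independent of the RCT. It supplies an estimate $\theta_o$ of $\theta$, and hence an estimate $\tau_o=c^\tran\theta_o$ of $\tau$.
\end{assumption}

Nothing is assumed about $\theta_o-\theta$. We condition on the ODB, so $\theta_o$ is a constant. Every MSE below averages over the RCT's outcomes and its randomization. An upper bound that holds for all $\theta_o$ also holds after averaging over any ODB.

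With $\bar J=\e(J_W)$, define
\[
V_0=\e(c^\tran J_W^{-1}c),\qquad V_*=c^\tran\bar J^{-1}c,\qquad \eps=V_0/V_*-1\ge0 .
\]
The MSE of $\hat\tau_r$ is $V_0$ at every $\theta$. This is also the minimax risk, because the Bayes risk $\e\{c^\tran(J_W+I/a)^{-1}c\}$ under a $\dnorm(0,aI)$ prior tends to $V_0$ as $a\to\infty$. The safe estimators are therefore exactly the minimax ones. The main theorem needs one more condition.

\begin{assumption}[Bounded imbalance]\label{as:bal}
For some $\Lambda\ge2$ and every possible $W$, $\Lambda^{-1}\bar J\preceq J_W\preceq\Lambda\bar J$.
\end{assumption}

\subsection{Stratification}

Our leading example has $K$ strata, such as the propensity strata of \cite{rbbo}. These are built from the ODB, so the trial will seldom have been blocked on them. Stratum $k$ has weight $\omega_k>0$ and $n_k$ trial subjects, of whom $n_{kt}\ge1$ are treated and $n_{kc}\ge1$ are controls. The trial size is $n=\sum_kn_k$. The vector $\theta$ lists the cell means $\theta_{kt}$ and $\theta_{kc}$, and $\hat\theta$ lists the cell averages $\bar Y_{kt}$ and $\bar Y_{kc}$. Then
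\[
\tau=\sum_k\omega_k(\theta_{kt}-\theta_{kc})\quad\text{and}\quad
\hat\tau_r=\sum_k\omega_k(\bar Y_{kt}-\bar Y_{kc}).
\]
With error variance $\sigma^2$, the matrix $J_W$ is diagonal with entries $n_{kt}/\sigma^2$ and $n_{kc}/\sigma^2$. In the \emph{Bernoulli design}, subjects are treated independently with probability $p_r\in(0,1)$, and a stratum is redrawn if one of its arms is empty.

\subsection{Estimators}\label{sec:estimators}

Write $\med$ for the median of three numbers. Our explicit estimators have the form $\med(\tilde\tau-\lambda,\,\tau_o,\,\tilde\tau+\lambda)$. They report the ODB estimate if it lies within $\lambda$ of an adjusted RCT estimate $\tilde\tau$, and otherwise report the nearer endpoint.

\begin{proposition}\label{prop:clip}
Let $X$ have mean zero and finite variance, and let $\lambda\ge0$ and $y$ be constants. Then
\[
\e\{\med(X-\lambda,y,X+\lambda)^2\}\le\e(X^2)+\lambda^2 .
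\]
The inequality is strict if $\lambda>0$ and $X$ has a positive density. If $y=0$, then $2\lambda\,\e|X|$ may be subtracted from the right side.
\end{proposition}
\begin{proof}
The median equals $X+g(X)$, where $g(x)=\med(-\lambda,y-x,\lambda)$ is nonincreasing and $|g|\le\lambda$. Hence $\e\{Xg(X)\}\le0$, strictly in the stated case. If $y=0$, the squared median is $(|X|-\lambda)_+^2\le(|X|-\lambda)^2$.
\end{proof}

For the stratified trial, put
\begin{gather*}
\rho_k=\frac{n_{kc}-n_{kt}}{n_k},\qquad v_k=\frac1{n_{kt}}+\frac1{n_{kc}},\qquad u_k=\omega_k\rho_k\sqrt{v_k},\qquad\kappa_k=u_k^2,\\
U_k=\frac{\bar Y_{kt}+\bar Y_{kc}-\theta_{okt}-\theta_{okc}}{\sqrt{v_k}},\qquad
\nu_k=\frac{\theta_{kt}+\theta_{kc}-\theta_{okt}-\theta_{okc}}{\sqrt{v_k}} .
\end{gather*}
Here $u_k$ measures chance imbalance, and $U_k$ compares the level of the response in the two datasets. Choose a cutoff $\bar\kappa>0$, which may depend on $(\kappa_1,\dots,\kappa_K)$, and let
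\[
w_k=\min(1,\bar\kappa/\kappa_k),\qquad a=\Bigl(\sum_k\kappa_kw_k-2\bar\kappa\Bigr)_+,\qquad D=\sum_k\kappa_kw_k^2U_k^2,
\]
with $w_k=1$ when $\kappa_k=0$. If at least three $\kappa_k$ are positive, then taking $\bar\kappa$ to be the third largest gives $a>0$. Let $f=n-2K\ge1$, and let $\tilde\sigma^2$ be the residual sum of squares divided by $f+2$. The \emph{clipped estimator} is
\begin{equation}\label{eq:clipped}
\hat\tau_m=\med(\tilde\tau-\lambda,\tau_o,\tilde\tau+\lambda),\quad
\tilde\tau=\hat\tau_r-\frac{\tilde\sigma^2a}{D}\sum_ku_kw_kU_k,\quad
\lambda=\frac{\tilde\sigma^2a}{\sqrt D},
\end{equation}
with $\hat\tau_m=\hat\tau_r$ when $a=0$. The shrinkage in $\tilde\tau$ is of the type studied by \cite{bock} and \cite{berger}.

\section{Risk results}\label{sec:results}

\subsection{Population quantities}

Let $h=\bar J^{-1}c/\sqrt{V_*}$ and $z=\bar J^{-1/2}(J_W-\bar J)h$. When $\eps>0$, the \emph{effective dimension} of the design is
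\[
d=\eps\big/\Vert\e(zz^\tran)\Vert ,
\]
where $\Vert\cdot\Vert$ is the operator norm. Expanding the square gives $\eps=\e(z^\tran\bar J^{1/2}J_W^{-1}\bar J^{1/2}z)$. Under Assumption~\ref{as:bal}, $d$ is therefore within a factor $\Lambda$ of $\tr\,\e(zz^\tran)/\Vert\e(zz^\tran)\Vert$. It counts the directions in which chance imbalance affects $\hat\tau_r$.

We split the error of the ODB as $\theta-\theta_o=th+\nu$ with $c^\tran\nu=0$, and define
\[
t=(\tau-\tau_o)/\sqrt{V_*}\quad\text{and}\quad q=\e\{(h^\tran J_W\nu)^2\}/\eps .
\]
Thus $t$ is the error in the estimand and $q$ measures the error in the nuisance parameters. Since $q\le\nu^\tran\bar J\nu/d$, it is small when the squared nuisance errors, in units of trial standard errors, sum to much less than $d$.

Finally, for $X\sim\dnorm(y,1)$ and a function $g$, put $\beta(y)=\e\,g(X)$. Stein's identity gives
\[
e_g(y)\equiv\e\{(X+g(X)-y)^2\}-1=2\beta'(y)+\e\{g(X)^2\}.
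\]
The scalar frontier of \cite{hl} and \cite{bickel83} is
\[
G(s)=\sup\{-e_g(0)\mid e_g(y)\le s\text{ for all }y\}.
\]

\begin{proposition}\label{prop:G}
The function $G$ is nonnegative, nondecreasing and concave. With $N\sim\dnorm(0,1)$,
\[
G(s)\ge G_0(s)\equiv1-\e\{(|N|-\sqrt s)_+^2\}\ge\sqrt{8s/\pi}-s .
\]
For $0<s\le1/4$, $G(s)\le C\sqrt{s\log(1/s)}$ for an absolute constant $C$.
\end{proposition}
\begin{proof}
Concavity holds because $e_g$ is convex in $g$. The lower bounds follow from Proposition~\ref{prop:clip} with $\lambda=\sqrt s$.

Now suppose that $e_g\le s\le1/4$. Then $2\beta'+\beta^2\le s$. This forces $|\beta|\le\sqrt s$, since otherwise $\beta$ would diverge at a finite value of $y$. Also $\e\{g(X)^2\}\le9$, so $|\beta^{(k)}|\le3\sqrt{k!}$ by Cauchy--Schwarz against the $k$th Hermite polynomial. Kolmogorov's inequality states that $\Vert\beta'\Vert_\infty\le(\pi/2)\Vert\beta\Vert_\infty^{1-1/k}\Vert\beta^{(k)}\Vert_\infty^{1/k}$. Take $k=\lceil\log(1/s)\rceil$ and use $-e_g(0)\le-2\beta'(0)$.
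\end{proof}

\subsection{Main theorem}

No estimator has worst-case MSE below $(1+\eps)V_*$, so only caps $(1+s)V_*$ with $s\ge\eps$ are of interest.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:rct}--\ref{as:bal} hold with $\eps>0$. There are constants $C$ and $\eta_0>0$, depending only on $\Lambda$, such that the following hold whenever $d^{-1/4}\le\eta\le\eta_0$ and $\eps\le s\le\Lambda$.
\begin{enumerate}
\item[(a)] Any estimator with $\mse\le(1+s)V_*$ for all $\theta$ has, at every $\theta$,
\[
\mse\ge V_*\{1-(1+C\eta)G(s)\}.
\]
\item[(b)] There is an estimator with $\mse<(1+s)V_*$ for all $\theta$ and $\theta_o$, and with
\[
\mse\le V_*\{1-(1-C\eta)G(s)+Ct^2\}\quad\text{whenever }q\le\eta .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
See the Appendix.
\end{proof}

The cap in (b) holds exactly, with no remainder term. The errors are relative to $G(s)$, so the theorem stays sharp when the gain itself is small. Sampling error in the ODB is also covered. If $d\to\infty$, $\e(q)\to0$ and $\e(t^2)=o(G(s))$, then averaging (b) over the ODB with $\eta=\max\{d^{-1/4},\e(q)^{1/2}\}$ gives~\eqref{eq:headline}.

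\begin{corollary}\label{cor:safe}
Under the conditions of Theorem~\ref{thm:main}, the supremum over safe estimators of the fraction of $V_0$ removed at $\theta=\theta_o$ is
\[
\frac{\eps+\{1+O(d^{-1/4})\}\,G(\eps)}{1+\eps}.
\]
\end{corollary}
\begin{proof}
Take $s=\eps$ and $\eta=d^{-1/4}$.
\end{proof}

\paragraph{Post-stratification.}
Take $K$ equally weighted strata of size $n_0\ge3$, assigned independently by a common rule under which the arm sizes are random. Then $\e(zz^\tran)$ has $K$ identical diagonal blocks, so $d\ge K/\Lambda$. The Bernoulli design satisfies Assumption~\ref{as:bal} with $\Lambda=n_0$. For large strata, $\Lambda$ stays bounded if we also redraw when an arm receives less than a fixed fraction of the stratum. With equal allocation, $\eps=\e\{\rho_k^2/(1-\rho_k^2)\}$, which is of order $1/n_0=K/n$ in these designs. By Proposition~\ref{prop:G}, the best safe gain lies between constant multiples of $\sqrt{K/n}$ and $\sqrt{(K/n)\log(n/K)}$.

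\paragraph{Analysis of covariance.}
Take a linear model with an intercept, a treatment effect and arbitrary fixed covariates. Treat a random half of the subjects. Let $R^2$ be the squared multiple correlation of treatment with the covariates. Redraw unless $R^2\le1-2/\Lambda$, and suppose that at least half of the draws are accepted. The eigenvalues of $J_W$ relative to $\bar J$ are $1$ and $1\pm R$, so Assumption~\ref{as:bal} holds. Moreover $\eps=\e\{R^2/(1-R^2)\}$ and $\Vert\e(zz^\tran)\Vert\le2/(n-1)$, so $d\ge(n-1)\e(R^2)/2$. Before any redrawing, $(n-1)\e(R^2)$ is the number of covariates.

\subsection{Designs that allow a safe gain}

Theorem~\ref{thm:main} needs a large dimension. Whether there is any safe gain depends only on a rank. The positive half of the next result adapts the argument of \cite{brown}. The negative half uses the method of \cite{blyth} in the form given by \cite{bh}.

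\begin{theorem}\label{thm:rank}
Let Assumptions~\ref{as:rct} and~\ref{as:odb} hold, and let $\ell$ be the dimension of the span of the possible values of $v=J_W^{-1}c$. If $\ell\le2$, every safe estimator equals $\hat\tau_r$ almost surely. If $\ell\ge3$, some estimator has $\mse<V_0$ for all $\theta$.
\end{theorem}
\begin{proof}
Let $M=\e(vv^\tran)$, which has rank $\ell$. First let $\ell\ge3$. Choose $L$ with $J_W^{-1}\preceq LI$ for all $W$, and add normal noise of covariance $LI-J_W^{-1}$ to $\hat\theta-\theta_o$. The result $U\sim\dnorm(\theta-\theta_o,LI)$ is independent of $W$, and $\cov(U,\hat\tau_r\mid W)=v$. Put $g(U)=-(\ell-2)M^+U/(U^\tran M^+U)$, where $M^+$ is the pseudoinverse. By Stein's identity,
\[
\mse\{\hat\tau_r+v^\tran g(U)\}-V_0=\e\{2\,\tr(M\nabla g)+g^\tran Mg\}=-\e\frac{(\ell-2)^2}{U^\tran M^+U}<0 .
\]
Averaging the estimator over the added noise does not increase its MSE.

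Now let $\ell\le2$. For a finite prior with density $F^2$, let $m_W$ be the marginal density of $\hat\theta$ given $W$. The Bayes estimator is $\hat\tau_r+v^\tran\nabla\log m_W(\hat\theta)$. By Cauchy--Schwarz, its integrated risk is below that of $\hat\tau_r$ by at most $4\int\nabla F^\tran M\nabla F$. If $\delta$ is safe, then $(\delta+\hat\tau_r)/2$ has MSE at most $V_0-\e\{(\delta-\hat\tau_r)^2\}/4$. Therefore
\[
\int\e_\theta\{(\delta-\hat\tau_r)^2\}F(\theta)^2\,d\theta\le16\int\nabla F^\tran M\nabla F\,d\theta .
\]
Write $\theta=(\theta_1,\theta_2)$, with $\theta_1$ the component in the range of $M$, and take
\[
F=\med\{0,\;2-\log|\theta_1|/\log L,\;1\}\,e^{-|\theta_2|^2}.
\]
Since $\theta_1$ has at most two dimensions, the right side tends to $0$ as $L\to\infty$. Fatou's lemma gives $\delta=\hat\tau_r$ almost surely.
\end{proof}

\begin{corollary}
In the Bernoulli design with any $p_r$ and all $n_k\ge3$, a safe improvement on $\hat\tau_r$ exists if and only if $K\ge2$. If all arm sizes are fixed in advance, none exists.
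\end{corollary}
\begin{proof}
The entries of $v$ in stratum $k$ are $\sigma^2\omega_k(1/n_{kt},-1/n_{kc})$. Changing $n_{kt}$ by one changes these two entries in the same direction and leaves the others alone. That gives $K$ linearly independent vectors. Their span does not contain $v$, whose two entries in each stratum have opposite signs. Hence $K+1\le\ell\le2K$. Fixed arm sizes give $\ell=1$.
\end{proof}

\subsection{The clipped estimator}

The clipped estimator needs neither a known variance nor a large dimension, and its gain has explicit constants.

\begin{theorem}\label{thm:clipped}
Let the outcomes be normal with a common unknown variance $\sigma^2$. Let the strata be assigned independently, each by a rule that is symmetric in the two arms. Then $\mse(\hat\tau_m)\le V_0$ for all $\theta$, $\theta_o$ and $\sigma$, and the inequality is strict if $\Pr(a>0)>0$. If $\tau_o=\tau$, then
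\begin{equation}\label{eq:gain}
\mse(\hat\tau_m)\le V_0-\sqrt{\frac{8V_*}{\pi}}\;\frac{f}{f+2}\;
\e\Biggl[\frac{\sigma^2a}{\{\sum_k\kappa_kw_k^2(\sigma^2+\nu_k^2)\}^{1/2}}\Biggr],
\end{equation}
where the ratio is taken to be $0$ when $a=0$.
\end{theorem}
\begin{proof}
Condition on $|\rho_1|,\dots,|\rho_K|$. This fixes $\kappa_k$, $w_k$, $\nu_k$ and $a$. Given $W$, we have $U_k\sim\dnorm(\nu_k,\sigma^2)$. The regression of $\bar Y_{kt}-\bar Y_{kc}$ on $U_k$ has slope $\rho_k\sqrt{v_k}$ and residual variance $4\sigma^2/n_k$. Hence
\[
\hat\tau_r-\tau=\xi+\sum_ku_k(U_k-\nu_k),\qquad\xi\sim\dnorm(0,V_*).
\]
The variables $\xi$, $U$, $\tilde\sigma$ and the signs of the nonzero $u_k$ are independent, and the signs are fair. The conditional MSE of $\hat\tau_r$ is $V=V_*+\sigma^2\sum_k\kappa_k$.

Suppose that $a>0$. Then at least three $\kappa_k$ are positive, so $\e(1/D)<\infty$. With $g_k=\tilde\sigma^2aw_kU_k/D$,
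\[
X\equiv\tilde\tau-\tau=\xi+\sum_ku_k(U_k-\nu_k-g_k).
\]
Given $(U,\tilde\sigma)$, this has mean zero, because the signs are fair. We have $\sum_k\kappa_kg_k^2=\lambda^2$. Since $\kappa_kw_k\le\bar\kappa$,
\[
\sum_k\kappa_k\frac{\partial g_k}{\partial U_k}
=\frac{\tilde\sigma^2a}{D}\Bigl(\sum_k\kappa_kw_k-\frac2D\sum_k\kappa_k^2w_k^3U_k^2\Bigr)\ge\frac{\tilde\sigma^2a^2}{D}.
\]
Also $\sigma^2\e(\tilde\sigma^2)=\e(\tilde\sigma^4)=\sigma^4f/(f+2)$. Stein's identity now gives $\e(X^2)\le V-\e(\lambda^2)$.

Apply Proposition~\ref{prop:clip} given $(U,\tilde\sigma)$, with $y=\tau_o-\tau$. It shows that the conditional MSE of $\hat\tau_m$ is less than $V$. If $y=0$, we may subtract $2\e(\lambda|X|)$. By Jensen's inequality,
\[
\e(|X|\mid U,\tilde\sigma)\ge\e|\xi|=\sqrt{2V_*/\pi}
\quad\text{and}\quad
\e(\lambda)\ge\e(\tilde\sigma^2)\,a/\sqrt{\e(D)}.
\]
Averaging over the $|\rho_k|$ completes the proof.
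\end{proof}

The bound~\eqref{eq:gain} declines slowly as the ODB's response levels become inaccurate. If each midpoint $(\theta_{okt}+\theta_{okc})/2$ is off by at most $j$ standard errors $\sigma/\sqrt{n_k}$, then $|\nu_k|\le j\sigma$. The guaranteed gain is then divided by at most $\sqrt{1+j^2}$.

\subsection{Fixed potential outcomes}\label{sec:fixed}

We now drop Assumption~\ref{as:rct} and use the randomization model of \cite{rbbo}. The potential outcomes $(Y_{it},Y_{ic})$ are fixed and bounded, and may be binary. Assignment follows the Bernoulli design with any $p_r$. Let $\theta_{kt}$ and $S_{kt}^2$ be the mean and variance of $Y_{it}$ in stratum $k$, with divisor $n_k-1$ for the variance, and likewise for controls. Treatment effects may vary freely. We write $V_0=\var(\hat\tau_r)$.

With $\bar n_{kj}=\e(n_{kj})$ for $j\in\{t,c\}$, define
\begin{align*}
R_k&=\omega_k\Bigl\{\Bigl(1-\frac{n_{kt}}{\bar n_{kt}}\Bigr)(\bar Y_{kt}-\theta_{okt})-\Bigl(1-\frac{n_{kc}}{\bar n_{kc}}\Bigr)(\bar Y_{kc}-\theta_{okc})\Bigr\},\\
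\Gamma&=\sum_k\sum_{j\in\{t,c\}}\omega_k^2\bigl\{\e(1/n_{kj})-1/\bar n_{kj}\bigr\}S_{kj}^2,
\end{align*}
and let $R=\sum_kR_k$. Obtain $\hat\Gamma$ from $\Gamma$ by replacing $S_{kj}^2$ with the cell's sample variance times $\ind\{n_{kj}\ge2\}/\Pr(n_{kj}\ge2)$. Fix $\alpha\in(0,1)$ and put
\begin{gather*}
\hat b=\min\Bigl(1,\hat\Gamma\Big/\sum_kR_k^2\Bigr),\qquad\hat\lambda^2=\alpha\hat b\hat\Gamma,\\
\hat\tau_f=\med(\hat\tau_r-\hat bR-\hat\lambda,\;\tau_o,\;\hat\tau_r-\hat bR+\hat\lambda),
\end{gather*}
with $\hat b=1$ if every $R_k$ is zero. The population version of $\hat b$ is $b=\min\{1,\Gamma/\var(R)\}$.

\begin{theorem}\label{thm:fixed}
Suppose that the potential outcomes and the entries of $\theta_o$ lie in $[-B,B]$, that $3\le n_k\le B$ and $\omega_k\le B/K$ for all $k$, and that $K\sum_k\omega_k^2(S_{kt}^2+S_{kc}^2)\ge1/B$. There are $K_0$ and $c_0>0$, depending only on $(B,p_r,\alpha)$, such that for $K\ge K_0$,
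\[
\mse(\hat\tau_f)\le(1-c_0)V_0\quad\text{for every such }\theta_o .
\]
If also $\tau_o=\tau$, then $\mse(\hat\tau_f)\le V_0-\{8\alpha b\Gamma\,\var(\hat\tau_r-bR)/\pi\}^{1/2}$.
\end{theorem}
\begin{proof}
See the Appendix.
\end{proof}

\subsection{Performance comparison}

An estimator that uses the trial only through $\hat\tau_r$ and its conditional variance faces a one-dimensional problem. By Theorem~\ref{thm:rank} it cannot be a safe improvement. This agrees with \cite{oberst} and \cite{aks}, and shows that their conclusion depends on reducing the trial to that summary.

An estimator that is unbiased for all $\theta$ has variance at least $V_*$, by the Cram\'er--Rao inequality. So no unbiased use of the ODB, including shrinkage of the kind in \cite{spiess}, removes more than the fraction $\eps/(1+\eps)$ of $V_0$. Corollary~\ref{cor:safe} shows that a safe estimator can remove a further $G(\eps)/(1+\eps)$, and no more. The ratio $G(\eps)/\eps$ tends to infinity as $\eps\to0$.

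\section{Numerical illustrations}\label{sec:numbers}

The numbers in this section are evaluations of the formulas above. They are not simulation results. Table~\ref{tab:gains} takes equal strata, the Bernoulli design with $p_r=1/2$, and $K\to\infty$. Its last column is $\{\eps+G_0(\eps)\}/(1+\eps)$, rounded down, which is a lower bound for the limit in Corollary~\ref{cor:safe}.

\begin{table}[h]
\centering
\begin{tabular}{cccc}
\toprule
Subjects per stratum & $\eps$ & Unbiased, at most & Safe, at least\\
\midrule
5 & 0.215 & 17.7\% & 63\%\\
10 & 0.146 & 12.8\% & 54\%\\
20 & 0.060 & 5.7\% & 37\%\\
100 & 0.010 & 1.0\% & 16\%\\
\bottomrule
\end{tabular}
\caption{\label{tab:gains}Reduction in MSE relative to the RCT-only estimate when the ODB is accurate.}
\end{table}

The simulations of \cite{rbbo} have $200$ trial subjects in $20$ strata. We evaluate~\eqref{eq:gain} for those totals, with equal strata and $\theta_o=\theta$. Here $\sigma^2\kappa_k=V_*x_k/20$, where $x_k=\rho_k^2/(1-\rho_k^2)$ takes the values $0$, $1/24$, $4/21$, $9/16$ and $16/9$ with probabilities proportional to $252$, $420$, $240$, $90$ and $20$.

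Place the cutoff at $x=4/21$. Let $y_k=\min(x_k,4/21)$ and $y_k'=y_k^2/x_k$, with $0/0=0$. To five decimals, $\e(y_k)=0.08235$, $\e(y_k')=0.06793$ and $\e(y_ky_k')=0.01039$. Put $A=(\sum_ky_k-8/21)_+$ and $F=\sum_ky_k'$. Then $\e(A)\ge1.266$. Also $\e(AF)\le1.853$, where taking the positive part adds at most $(4/21)^2$ because $F\le\sum_ky_k$. H\"older's inequality gives
\[
\e(A/\sqrt F)\ge\e(A)^{3/2}/\e(AF)^{1/2}\ge1.046 .
\]
The fraction of $V_0$ removed is therefore at least
\[
\sqrt{\frac8\pi}\times\frac{160}{162}\times\frac{1.046}{\sqrt{20}}\times\frac1{1.1462}>0.32 .
\]
If $\tau_o=\tau$ but every stratum midpoint is off by up to one standard error, the guaranteed reduction is still $22\%$. No bias in the ODB makes $\hat\tau_m$ worse than $\hat\tau_r$.

\section{Conclusions}\label{sec:conclusions}

A trial that is adjusted for many strata or covariates can borrow from an arbitrarily confounded ODB, for a single average effect, with no increase in MSE at any parameter value. The amount it can gain is set by the gap between expected inverse information and inverse expected information. Theorem~\ref{thm:main} gives that amount, along with the further gain available when some worst-case loss is accepted.

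These results have limits. The guarantees average over the randomization and do not hold conditionally on the assignment. A trial with all arm sizes fixed has no safe gain. The full gain requires an ODB that is accurate for the nuisance parameters as well as for the effect. Optimality is proved only for normal errors with known variances, and the constants in Theorems~\ref{thm:main} and~\ref{thm:fixed} are not meant for numerical use. We do not treat confidence intervals. For a stratified trial of moderate size with equal allocation and roughly normal outcomes, we recommend the clipped estimator~\eqref{eq:clipped}.

\section*{Appendix}

\subsection*{Proof of Theorem~\ref{thm:main}}

The constants $C$, $C_1$, $c_1$ and $c_2$ are positive and depend only on $\Lambda$, and $C$ may change from line to line. We take $\eta_0$ small enough for each step. Assumption~\ref{as:bal} gives $\eps\le\Lambda$, and Proposition~\ref{prop:G} gives $\eps\le s\le CG(s)$. The variable $N\sim\dnorm(0,1)$ is independent of everything else.

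\paragraph{Coordinates.}
Choose affine coordinates in which $\theta_o=0$, $\bar J=I$ and $h$ is the first basis vector. Measure $\tau-\tau_o$ in units of $\sqrt{V_*}$. Then $\theta=(t,\nu)$, the estimand is $t$, and $V_0=1+\eps$. Write $\hat\theta=(T,Z)$ and let $(j,u)$ be the first column of $J_W$. Then $z=(j-1,u)$, $\e(j)=1$ and $\e(u)=0$. With $\Omega=\e(uu^\tran)$,
\[
\var(j)\le\eps\eta^4,\qquad\Vert\Omega\Vert\le\eps\eta^4,\qquad\nu^\tran\Omega\nu=\eps q .
\]
Let $\Sigma=\cov(Z\mid W)$ and $v=\cov(Z,T\mid W)$. Both $j$ and the eigenvalues of $\Sigma$ lie in $[1/\Lambda,\Lambda]$. Define
\[
A=T+u^\tran Z/j\quad\text{and}\quad\zeta=u^\tran\nu/j .
\]
Now $jA$ is the first entry of $J_W\hat\theta$, and $\cov(J_W\hat\theta,\hat\theta\mid W)=I$. So given $W$, the variable $A\sim\dnorm(t+\zeta,1/j)$ is independent of $Z$. It follows that $v=-\Sigma u/j$ and $\var(T\mid W)=1/j+u^\tran\Sigma u/j^2$.

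By Taylor's theorem, $\e(1/j)$ and $\e(1/j^2)$ lie in $[1,1+C\eps\eta^4]$. Hence $\eps/2\le\e(u^\tran\Sigma u/j^2)\le\eps$. With $M=\e(vv^\tran)$, this gives
\begin{equation}\label{eq:traces}
\tr\,\Omega\le\Lambda^3\eps,\qquad\tr\,M\le\Lambda\eps,\qquad\e(u^\tran v)\le-\eps/(2\Lambda).
\end{equation}

\paragraph{Part (a).}
By translation it is enough to consider $\theta=0$. On the line $\nu=0$, the pair $(j,A)$ is sufficient for $t$. By the Rao--Blackwell theorem we may take the estimator to be $A+g_j(A)$, with risk $R(t)\le1+s$. Its risk given $j$ is
\[
r_j(t)=1/j+2\beta_j'(t)/j+\e\{g_j(A)^2\mid j\},\qquad\beta_j(t)=\e\{g_j(A)\mid j\}.
\]
We construct from it an estimator for a problem with fixed variance. Let $b=1+\eta$, $\pi_0=\Pr(j>b)\le\eps\eta^2$ and $m=\e[(b/j)^2\ind\{j\le b\}]$. Then
\[
1\le b(1-\pi_0)\le m/b\le1+C\eta .
\]
Define
\[
\bar g(x)=\frac1m\,\e\Bigl[\ind\{j\le b\}\,\frac bj\,g_j\bigl(x+\sqrt{1/j-1/b}\,N\bigr)\Bigr].
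\]
For $X\sim\dnorm(t,1/b)$ we have $\e\,\bar g(X)=m^{-1}\e[\ind\{j\le b\}(b/j)\beta_j(t)]$. By Cauchy--Schwarz, $\e\{\bar g(X)^2\}\le m^{-1}\e[\ind\{j\le b\}g_j(A)^2]$. The risk of $X+\bar g(X)$ therefore exceeds $1/b$ by at most
\[
m^{-1}\e[\ind\{j\le b\}\{r_j(t)-1/j\}]\le m^{-1}\{R(t)-1+\pi_0\}.
\]
So $g(x)=\sqrt b\,\bar g(x/\sqrt b)$ satisfies $e_g(\sqrt b\,t)\le(b/m)\{R(t)-1+\pi_0\}$. In particular $e_g\le(1+\eta)s$ everywhere. By concavity, $-e_g(0)\le(1+\eta)G(s)$. Hence
\[
1-R(0)\le\pi_0+(m/b)(1+\eta)G(s)\le(1+C\eta)G(s).
\]

\paragraph{Part (b), step 1: an estimator for small $q$.}
Choose $g$ with $e_g\le s$ and $e_g(0)\le-(1-\eta)G(s)$. By convexity we may take $g$ odd, so that $e_g$ is even. The risk of $X+g(X)$ is bounded, so $\e\{g(X)^2\}$, $|\beta|$ and $|\beta'|$ are at most $C$. With $\delta(x)=x+g(x)$ and $X=y+N$, differentiating the normal density gives
\[
e_g''(y)=\e\{(\delta(X)-y)^2(N^2-1)\}-4\,\e\{(\delta(X)-y)N\}+2 .
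\]
Now $N^2\le e^N+e^{-N}$. Shifting the mean of $X$ by $\pm1$ shows that
\[
\e\{(\delta(X)-y)^2e^{\pm N}\}\le e^{1/2}(\sqrt{1+s}+1)^2 .
\]
Thus $|e_g''|\le C$, and $e_g(y)\le e_g(0)+Cy^2$.

Now let $b=1-\eta$ and $w=(b/j)\ind\{j\ge b\}$. When $j\ge b$, put $X=\sqrt b\,(A+\sqrt{1/b-1/j}\,N)$. Given $W$, this is $\dnorm(y,1)$ with $y=\sqrt b\,(t+\zeta)$, and its covariance with $A$ is $\sqrt b/j$. Define $\delta_0=A+wg(X)/\sqrt b$, with $\delta_0=A$ when $j<b$. By Stein's identity and $w/j=w^2/b$,
\[
\e\{(\delta_0-t)^2\mid W\}=\frac1j+\frac{w^2}{b}\,e_g(y)+\frac{2\zeta w}{\sqrt b}\,\beta(y)+\zeta^2 .
\]
Since $\Pr(j<b)\le\eps\eta^2$, we have $1-C\eta\le\e(w^2/b)\le1$ and $\e\{(w/j-b)^2\}\le C\eps\eta^2$. Therefore
\[
|\e(\zeta w)|=|\e\{u^\tran\nu\,(w/j-b)\}|\le C\eps\eta\sqrt q .
\]
Also $\e(\zeta^2)\le\Lambda^2\eps q$ and $|\beta(y)-\beta(\sqrt b\,t)|\le C|\zeta|$. So $R_0=\mse(\delta_0)$ satisfies
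\begin{equation}\label{eq:R0}
R_0\le1+\min\{s,\;-(1-C\eta)G(s)+Ct^2\}+C\eps(\eta+q).
\end{equation}

\paragraph{Step 2: switching it off when $q$ is large.}
Add normal noise of covariance $\Lambda I-\Sigma$ to $Z$, and call the result $U$. Given $(W,A,N)$, we have $U\sim\dnorm(\nu,\Lambda I)$. So $U$ is independent of $(W,\delta_0)$. Let $Q=(U^\tran\Omega U-\Lambda\,\tr\,\Omega)/\eps$. By~\eqref{eq:traces},
\[
\e(Q)=q,\qquad\var(Q)=\frac{2\Lambda^2\tr(\Omega^2)+4\Lambda\nu^\tran\Omega^2\nu}{\eps^2}\le C\eta^4(1+q).
\]
The lower tail of $Q$ is sub-Gaussian:
\begin{equation}\label{eq:tail}
\Pr(Q\le q-x)\le\exp\{-x^2/(2\var(Q))\},\qquad x>0 .
\end{equation}
To see this, diagonalize $\Omega$ and apply Chernoff's bound, using for $a\ge0$
\[
\log\e\,e^{-a(N+\mu)^2}=-\tfrac12\log(1+2a)-\frac{a\mu^2}{1+2a}\le-a(1+\mu^2)+a^2(1+2\mu^2).
\]

Let $\psi=\med(0,3-Q/\eta,1)$ and $P=\e(\psi)$. Let $\delta_1$ equal $\delta_0$ with probability $\psi$, and $T$ otherwise. Given $W$, the pair $(T,U)$ is jointly normal with cross-covariance $v$. Averaging over $W$ gives
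\[
\e\{(T-t)^2\mid U\}=1+\eps+\Delta,\qquad\Delta=\frac{(U-\nu)^\tran M(U-\nu)}{\Lambda^2}-\frac{\tr\,M}{\Lambda}.
\]
Here $\e(\Delta)=0$ and $\e(\Delta^2)=2\,\tr(M^2)/\Lambda^2\le2\eps^2$. Hence
\[
\mse(\delta_1)=PR_0+(1-P)(1+\eps)-\e(\psi\Delta).
\]
Because $\psi$ is a $(1/\eta)$-Lipschitz function of $Q$ with values in $[0,1]$,
\[
|\e(\psi\Delta)|\le\eps\sqrt{2\var(\psi)}\le C\eps\min\{\eta\sqrt{1+q},\,\sqrt P\}.
\]

If $q\le6\eta$, these bounds and~\eqref{eq:R0} give $\mse(\delta_1)\le1+s+C\eps\eta$. If $q>6\eta$, then $q/(1+q)\ge6\eta/7$, and~\eqref{eq:tail} gives
\[
P\le\Pr(Q\le q/2)\le\exp\{-c_1(1+q)/\eta^2\}.
\]
In that case $\mse(\delta_1)\le1+s+C\eps(1+q)\sqrt P$. In both cases,
\begin{equation}\label{eq:d1}
\mse(\delta_1)\le1+s+\frac{C_1\eps\eta}{1+q}.
\end{equation}
If $q\le\eta$, Chebyshev's inequality gives $1-P\le\Pr(Q>2\eta)\le C\eta^2$. Then~\eqref{eq:R0} and $\eps\le CG(s)$ yield
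\begin{equation}\label{eq:d1good}
\mse(\delta_1)\le1-(1-C\eta)G(s)+Ct^2 .
\end{equation}

\paragraph{Step 3: removing the excess in~\eqref{eq:d1}.}
Let $D=\eps+U^\tran\Omega U$, $a=\eps/(4\Lambda)$ and $\delta_2=T+au^\tran U/D$. By Stein's identity given $W$,
\[
\mse(\delta_2)-(1+\eps)=\e\Bigl\{\frac{2a\,u^\tran v}{D}-\frac{4a(u^\tran U)(v^\tran\Omega U)}{D^2}+\frac{a^2(u^\tran U)^2}{D^2}\Bigr\}.
\]
Average over $W$ with $U$ held fixed. The average of $(u^\tran U)^2$ is at most $D$. By Cauchy--Schwarz, the average of $|(u^\tran U)(v^\tran\Omega U)|$ is at most $(\Vert M\Vert\,\Vert\Omega\Vert)^{1/2}D\le\sqrt\Lambda\,\eps\eta^2D$. Using~\eqref{eq:traces} and then Jensen's inequality,
\begin{align}
\mse(\delta_2)-(1+\eps)&\le\bigl(-a\eps/\Lambda+4a\sqrt\Lambda\,\eps\eta^2+a^2\bigr)\e(1/D)\notag\\
&\le-a^2/\e(D)\le-\frac{c_2\eps}{1+q}.\label{eq:d2}
\end{align}

Put $\gamma=C_1\eta/c_2\le1/2$ and $\delta_*=(1-\gamma)\delta_1+\gamma\delta_2$. The MSE is convex in the estimator, so~\eqref{eq:d1} and~\eqref{eq:d2} give $\mse(\delta_*)<1+s$ for every $\theta$. When $q\le\eta$, \eqref{eq:d1good} and~\eqref{eq:d2} give the second bound in (b). Averaging $\delta_*$ over all of the added randomness yields a nonrandomized estimator with no larger MSE. \qed

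\subsection*{Proof of Theorem~\ref{thm:fixed}}

Here $C$ depends only on $(B,p_r,\alpha)$, and $\Vert\cdot\Vert_p$ is the $L^p$ norm. Given the arm sizes, each stratum is completely randomized. So $\bar Y_{kj}$ has conditional mean $\theta_{kj}$ and conditional variance $S_{kj}^2(1/n_{kj}-1/n_k)$. The conditional covariance of $\bar Y_{kt}$ and $\bar Y_{kc}$ does not depend on the arm sizes. Since $\e(1-n_{kj}/\bar n_{kj})=0$, it follows that
\[
\e(\hat\tau_r)=\tau,\qquad\e(R_k)=0,\qquad\cov(\hat\tau_r,R)=\Gamma .
\]
Also $\e(\hat\Gamma)=\Gamma$ and $\e(\sum_kR_k^2)=\var(R)$.

The hypotheses give $V_0\le C/K$ and $\var(R)\le C/K$. Because $n_k\ge3$, the arm sizes are not constant, and so $1/(CK)\le\Gamma\le C/K$. Then $\var(R)\ge\Gamma^2/V_0\ge1/(CK)$ and $b\ge1/C$.

Let $\lambda^2=\alpha b\Gamma$ and $X=\hat\tau_r-bR-\tau$. Let $\delta$ be $\hat\tau_f$ with $(b,\lambda)$ in place of $(\hat b,\hat\lambda)$. Since $b\le\Gamma/\var(R)$, we have $\var(X)\le V_0-b\Gamma$. Proposition~\ref{prop:clip} gives
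\begin{equation}\label{eq:oracle}
\mse(\delta)\le V_0-(1-\alpha)b\Gamma-2\lambda\,\e|X|\,\ind\{\tau_o=\tau\}.
\end{equation}

Both $\hat\Gamma$ and $\sum_kR_k^2$ are sums of $K$ independent terms bounded by $C/K^2$. Each is therefore within $CK^{-3/2}$ of its mean in $L^4$. Similarly $\Vert R\Vert_4\le CK^{-1/2}$. For $x,y,x_0\ge0$ and $y_0>0$,
\[
|\min(1,x/y)-\min(1,x_0/y_0)|\le2(|x-x_0|+|y-y_0|)/y_0 .
\]
Hence $\Vert\hat b-b\Vert_4\le CK^{-1/2}$, and $\Vert\hat\lambda-\lambda\Vert_2\le\Vert\hat\lambda^2-\lambda^2\Vert_2/\lambda\le C/K$. Since $|\hat\tau_f-\delta|\le|\hat b-b|\,|R|+|\hat\lambda-\lambda|$, we obtain $\Vert\hat\tau_f-\delta\Vert_2\le C/K$. Thus
\[
\mse(\hat\tau_f)\le\mse(\delta)+CK^{-3/2}.
\]
The margin $(1-\alpha)b\Gamma$ in~\eqref{eq:oracle} is at least $1/(CK)$ and $V_0\le C/K$. This proves the first claim.

For the second, write $X=\sum_kX_k$ with independent centered terms satisfying $|X_k|\le C/K$. The Wasserstein distance from $X$ to $\dnorm(0,\var(X))$ is at most $\sum_k\e|X_k|^3/\var(X)\le C/K$ \citep{goldstein}. So $\e|X|\ge\sqrt{2\var(X)/\pi}-C/K$, which also holds when $\var(X)=0$. Substitute this into~\eqref{eq:oracle}. For large $K$, the same margin absorbs all of the $O(K^{-3/2})$ errors. \qed

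\end{document}
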